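# Semiconcavity of the distance to the cut locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the cut time is locally semiconcave for $C^{3,1}$ data, in every dimension and with no assumption at focal points. This answers a question of Castelpietra and Rifford. The result holds for Finsler metrics and for convex Hamilton–Jacobi equations, jointly in the direction and the source. We also find the optimal regularity of the cut time for $C^{2,\alpha}$ and $C^{3,\alpha}$ data. The same method shows that $C^4$-small perturbations of any Blaschke manifold, including $\mathbb{CP}^m$, $\mathbb{HP}^m$ and $\mathbb{OP}^2$, have uniformly convex injectivity domains.

## 1. Introduction

### 1.1. Previous results

Let $t_{\rm cut}$ be the time at which a geodesic leaving a point or a submanifold stops minimizing, and let $t_{\rm conj}$ be its first conjugate (focal) time.

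**Lipschitz regularity.** Itoh and Tanaka [IT] proved that both functions are locally Lipschitz for smooth Riemannian data. Li and Nirenberg [LN] proved that $t_{\rm cut}$ is Lipschitz for $C^{2,1}$ boundaries in Finsler and Hamilton–Jacobi problems. Partial Lipschitz estimates in the base point are in [FGR, Appendix B]. For $C^{2,\alpha}$ domains in Minkowski spaces, Hölder rectifiability of the cut locus is proved in [CM].

**Semiconcavity.** Castelpietra and Rifford [CR] proved that $t_{\rm conj}$ is locally semiconcave for $C^{3,1}$ data. They left open whether the same holds for $t_{\rm cut}$, even on a smooth compact Riemannian manifold [CR, §5.2]. To my knowledge, it has been established only in special situations:

- at nonfocal cut points ([CR, §5.2], [LV]; see [Me] for a recent Lorentzian version);
- on surfaces, under a convexity assumption on the tangent focal cut locus [FRV1];
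- for smooth hypersurfaces of Euclidean space, where $1/t_{\rm cut}$ has an explicit formula [Br];
- when the injectivity domains are known to be convex.

**Perturbations.** The injectivity radius and the cut time are continuous under $C^2$ perturbations of the metric [Eh, St]. Metrics $C^4$-close to the round sphere have uniformly convex nonfocal domains [CR]. Figalli, Rifford and Villani [FRV2] proved the same for their injectivity domains, using the Ma–Trudinger–Wang tensor. The nonfocal case $\mathbb{RP}^n$ is covered by [LV].

### 1.2. New results

Fix $k\in\{2,3\}$ and $\alpha\in(0,1]$. Hölder conditions on the data are local. A function $f$ is *locally $\alpha$-semiconcave* if every point has a coordinate ball $B$ and a constant $C$ with the following property: for each $\xi\in B$ there is a covector $\zeta$ with $|\zeta|\le C$ and
$$
f(\xi')\le f(\xi)+\zeta\cdot(\xi'-\xi)+C|\xi'-\xi|^{1+\alpha}\qquad(\xi'\in B).
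$$
This notion is invariant under $C^{1,\alpha}$ changes of coordinates. For $\alpha=1$ it is ordinary local semiconcavity.

Let $M$ be a connected smooth manifold of dimension $n\ge2$. Let $F$ be a Finsler metric on $M$, not necessarily reversible. We assume that, off the zero section, $F$ is $C^{k,\alpha}$ and $\partial_v^2F^2$ is positive definite. We also assume that $F$ is complete, in the sense that closed forward and backward balls are compact. Write $d$ for the distance and $F^*$ for the dual norm.

We allow the source to depend on a parameter. Let $P$ be a smooth manifold. Let $N\subset P\times M$ be a properly embedded $C^{k,\alpha}$ submanifold, without boundary and of positive codimension, such that $N\to P$ is a submersion. Its fibres $N_q\subset M$ are the sources. Put
$$
\Lambda=\{(q,x,p): x\in N_q,\ p|_{T_xN_q}=0,\ F^*(x,p)=1\}.
$$
This is a $C^{k-1,\alpha}$ manifold, and $\Lambda\to P$ is a submersion with fibres $\Lambda_q$ of dimension $n-1$. There are two main examples:

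- $P$ is a point and $N$ is a fixed submanifold.
- $P=M$ and $N$ is the diagonal. Then $\Lambda$ is the whole unit cotangent bundle.

For $\xi=(q,x,p)\in\Lambda$, let $\gamma_\xi(t)=X(\xi,t)$ be the unit speed geodesic with initial covector $(x,p)$. A time $t$ is *focal* for $\xi$ if $X:\Lambda_q\times\mathbb R\to M$ is singular at $(\xi,t)$. Define
$$
t_{\rm cut}(\xi)=\sup\{t\ge0:d(N_q,X(\xi,t))=t\},\qquad
t_{\rm conj}(\xi)=\inf\{t>0:t\text{ is focal for }\xi\}.
$$

**Theorem 1.** *Let $\tau$ be $t_{\rm cut}$ or $t_{\rm conj}$. The set $\{\tau<\infty\}$ is open in $\Lambda$. On this set, $\tau$ is locally $\alpha$-Hölder if $k=2$, and locally $\alpha$-semiconcave if $k=3$.*

In particular, on every compact Riemannian manifold with a $C^{3,1}$ metric, the cut time is semiconcave on the whole unit tangent bundle.

**Corollary 2.** *Let $\Omega\subset\mathbb R^n$ be a bounded $C^{k,\alpha}$ domain. Let $H\in C^{k,\alpha}(\mathbb R^n\times\mathbb R^n)$ be uniformly superlinear in $p$, with $H_{pp}>0$ and $H(x,0)<0$. Consider*
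$$
H(x,du)=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
$$
*The cut and conjugate times of the characteristics, as functions on $\partial\Omega$, satisfy the conclusions of Theorem 1. In particular, $t_{\rm cut}$ is semiconcave for $C^{3,1}$ data.*

For the perturbation result, let $(M,g_0)$ be a smooth compact Riemannian manifold with unit tangent bundle $SM$. For a $C^4$ Finsler metric $F$, put
$$
\varepsilon_m=\|F-1\|_{C^m(SM)}.
$$
Let $\rho_F(v)$ be the last time up to which the $F$-geodesic with initial velocity $v\in SM$ minimizes. The injectivity domain of $F$ at $x$ is
$$
\mathrm I_F(x)=\{sv:v\in S_xM,\ 0\le s<\rho_F(v)\}.
$$
The metric $g_0$ is *Blaschke* if its injectivity radius equals its diameter $\ell$. All compact rank one symmetric spaces are Blaschke.

**Theorem 3.** *There are $\varepsilon_*>0$ and $C$, depending only on $(M,g_0)$, such that the following hold.*

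**(a)** *If $\varepsilon_2\le\varepsilon_*$, then $\|\rho_F-\rho_{g_0}\|_\infty\le C\varepsilon_2$.*

**(b)** *Suppose that $g_0$ is Blaschke and $\varepsilon_4\le\varepsilon_*$. Then $\rho_F$ is touched from above at each point of $SM$ by a locally defined function $\psi$ with $\|\psi-\ell\|_{C^2}\le C\varepsilon_4$. Every $\mathrm I_F(x)$ is uniformly convex. More precisely, each of its boundary points lies on a $g_0$-sphere in $T_xM$ of radius at most $\ell+C\varepsilon_4$ that encloses $\mathrm I_F(x)$.*

**(c)** *If moreover $t_{\rm conj}\equiv\ell$ for $g_0$, then (b) also holds for the conjugate time and the nonfocal domains of $F$.*

Section 7 shows that the exponents for $t_{\rm cut}$ in Theorem 1 and Corollary 2 are optimal. It also shows that $C^4$ cannot be replaced by $C^{3,\alpha}$, $\alpha<1$, in Theorem 3(b).

**Method.** We compare a geodesic with once-broken geodesics whose initial data differ from it by a fixed coordinate shift $h$. The excess length vanishes to second order at $h=0$, and it decreases in time at a rate comparable to $|h|^2$. After division by $|h|^2$, all competitors satisfy uniform estimates, so focal points need no separate treatment.

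The use of broken geodesics goes back to Morse. Quadratic convexity estimates like (1) below also underlie the Lipschitz proof in [CR]. The division by $|h|^2$ is modelled on the Euclidean two-point function of [ALM, Br].

## 2. Preliminaries

The facts in this section are classical for smooth data. We include proofs because we cannot afford to lose a derivative.

Let $K=\frac12(F^*)^2$. Its first derivatives are $K_p=v$ and $K_x=-\partial_x(\frac12F^2)(x,v)$, where $v(x,p)$ is the inverse Legendre map. Hence $K$ is $C^{k,\alpha}$ off the zero section, and its Hamiltonian flow is $C^{k-1,\alpha}$. Write $(X(\xi,t),p(\xi,t))$ for the orbit of $\xi$.

For unit covectors $p,p'$ at the same point and $v=K_p(x,p)$, we have $p\cdot v=1$. Uniform convexity of $K$ in $p$ then gives
$$
p'\cdot v-1\le-c|p'-p|^2,\tag{1}
$$
with $c>0$ locally uniform in $x$.

By homogeneity of $K$, the flow preserves the form $p\cdot dx$ on the unit cotangent bundle. Let $(q,\sigma)\mapsto(q,\nu(q,\sigma))$ be a local $C^{k,\alpha}$ parametrization of $N$. Since $p(\xi,0)\cdot\partial_\sigma\nu=0$, we have on $\Lambda\times\mathbb R$
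$$
p\cdot dX=dt+p(\xi,0)\cdot\partial_q\nu\,dq.\tag{2}
$$

All charts of $\Lambda$ will have the form $(q,\theta)$ with $\theta\in\mathbb R^{n-1}$. Identity (2) contains the Gauss lemma $p\cdot X_\theta=0$. In particular, $t$ is focal exactly when $X_\theta(\xi,t)$ is not injective.

**Lemma 4.** *Suppose that $a$ is not focal for $\xi_0\in\Lambda_{q_0}$. For $(\xi,t)$ near $(\xi_0,a)$, the formula $u(q,X(\xi,t))=t$ defines a $C^{k,\alpha}$ function $u(q,y)$ with $\partial_yu=p$. There is a $C^{k-1,\alpha}$ chart $(q,\theta)$ of $\Lambda$, with $\xi_0=(q_0,0)$, in which*
$$
Y(q,\theta):=X((q,\theta),a)
$$
*is of class $C^{k,\alpha}$.*

We call such a chart *adapted*.

*Proof.* The map $(\xi,t)\mapsto(q,X(\xi,t))$ is a local $C^{k-1,\alpha}$ diffeomorphism, so $u$ is well defined. By (2),
$$
du=p\cdot dy-p(\xi,0)\cdot\partial_q\nu\,dq.
$$
The coefficients are $C^{k-1,\alpha}$, so $u\in C^{k,\alpha}$. Since $\partial_yu\ne0$, the level set $\{u=a\}$ has a $C^{k,\alpha}$ parametrization $(q,\theta)\mapsto(q,Y(q,\theta))$. Transfer these coordinates to $\Lambda$ by the map $\xi\mapsto(q,X(\xi,a))$. ∎

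Call a geodesic segment *regular* if it is the unique minimizer between its endpoints and its endpoints are not conjugate along it.

**Lemma 5.** *Geodesics are locally minimizing, and $0<t_{\rm cut}\le t_{\rm conj}$. If $0<a<b\le t_{\rm cut}(\xi)$ and $b<\infty$, then $\gamma_\xi|_{[a,b]}$ is regular.*

*Proof.* Let $\xi=(q,x,p)$. Near $x$, choose a $C^{k,\alpha}$ hypersurface containing $N_q$ and having conormal $p$ at $x$. Time $0$ is not focal for this hypersurface. Lemma 4, which is local, gives a function $u$ near $x$ with $F^*(du)=1$, $u=0$ on $N_q$, and $u(\gamma_\xi(t))=t$. The length of a curve near $x$ is at least the increment of $u$ along it. This proves local minimality and $t_{\rm cut}>0$.

A second minimizer from $\gamma_\xi(a)$ to $\gamma_\xi(b)$ would produce a minimizer from $N_q$ with a corner, which is impossible.

Finally, suppose that some $t\in(0,t_{\rm cut})$ is focal, or that $a$ and $b$ are conjugate. Extend the corresponding nonzero Jacobi field on $[0,t]$, or on $[a,b]$, by zero along a longer minimizing segment from $N_q$. The second variation of the energy is nonnegative and vanishes on this field. The field therefore lies in its kernel, and so has no corner. Its Cauchy data at the break point then vanish, a contradiction. This argument uses only two derivatives of $F$ and $N$. ∎

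**Lemma 6.** *All geodesic segments close to a regular segment are regular. Near its pair of endpoints, $d(y,z)$ is $C^{k,\alpha}$, and $-\partial_yd$ and $\partial_zd$ are the initial and final covectors of the minimizer. The derivative of $y\mapsto\partial_zd(y,z)$ is injective on $\ker\partial_yd$.*

*Proof.* By nonconjugacy, the map from (initial unit covector, length) to the pair of endpoints is a local diffeomorphism. By uniqueness and compactness, minimizers between nearby endpoints are close to the given segment, so they are given by the local inverse. Thus $d$ is the function $u$ of Lemma 4 for $N$ the diagonal, and (2) gives its derivatives.

For fixed $z$, the map $y\mapsto(\partial_zd(y,z),d(y,z))$ has a $C^1$ left inverse, obtained by flowing backwards from $z$. It is therefore an immersion, which gives the last assertion. ∎

## 3. Two lemmas

In what follows, $B$ is a coordinate ball centred at $\xi_0$ and $I$ is an open interval centred at $t_0$. A family $(e_i)$ of functions on $B\times I$ is *admissible* if it is bounded in $C^{k-2,\alpha}(B\times I)$ and there is $c>0$ such that
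$$
e_i(\xi,t')\le e_i(\xi,t)-c(t'-t)\qquad\text{for all }i,\ \xi\text{ and }t<t'.
$$
The family *detects* a function $\tau:B\to[0,\infty]$ if, on $B\times I$,
$$
t\le\tau(\xi)\iff e_i(\xi,t)\ge0\text{ for all }i.
$$

**Lemma 7.** *Suppose that an admissible family detects $\tau$, and that $\tau(\xi_0)=t_0$. Then, near $\xi_0$, the function $\tau$ takes values in $I$ and $\inf_ie_i(\xi,\tau(\xi))=0$. Moreover, $\tau$ is $\alpha$-Hölder there if $k=2$, and $\alpha$-semiconcave if $k=3$.*

*Proof.* Let $\Phi=\inf_ie_i$. It is Hölder with exponent $\beta$, where $\beta=\alpha$ if $k=2$ and $\beta=1$ if $k=3$. It decreases in $t$ at rate at least $c$.

By detection and continuity, $\Phi(\xi_0,t_0)=0$. Hence $\Phi(\xi,\cdot)$ changes sign in $I$ for $\xi$ near $\xi_0$, and its unique zero is $\tau(\xi)$. Consequently
$$
c|\tau(\xi')-\tau(\xi)|\le|\Phi(\xi',\tau(\xi))|=|\Phi(\xi',\tau(\xi))-\Phi(\xi,\tau(\xi))|\le C|\xi'-\xi|^\beta .
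$$
This settles the case $k=2$, and shows that $\tau$ is Lipschitz if $k=3$.

Let $k=3$ and fix $\xi$. Choose a sequence of indices along which $e_i(\xi,\tau(\xi))\to0$ and $de_i(\xi,\tau(\xi))\to(\zeta,-s)$. Then $|\zeta|\le C$ and $s\ge c$. Apply Taylor's formula to $0\le e_i(\xi',\tau(\xi'))$, use the Lipschitz bound in the remainder, and pass to the limit:
$$
0\le\zeta\cdot(\xi'-\xi)-s\bigl(\tau(\xi')-\tau(\xi)\bigr)+C|\xi'-\xi|^{1+\alpha}.
$$
Dividing by $s$ finishes the proof. ∎

For $a>0$, $\eta\in\Lambda$ and $z\in M$, define the broken length
$$
W(\eta,z)=a+d(X(\eta,a),z).
$$
By the triangle inequality,
$$
W(\eta,z)\ge d(N_q,z)\qquad(\eta\in\Lambda_q).\tag{3}
$$

The next lemma is the main step.

**Lemma 8.** *Suppose that $0<a<t_0$, that $a$ is not focal for $\xi_0$, and that $\gamma_{\xi_0}|_{[a,t_0]}$ is regular. In an adapted chart $\xi=(q,\theta)$, put*
$$
e_h(\xi,t)=\frac{W(q,\theta+h,X(\xi,t))-t}{|h|^2},\qquad
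Q(\xi,t)=W_{\theta\theta}(q,\theta,X(\xi,t)).
$$
*If $r$, $B$ and $I$ are small enough, the family $(e_h)_{0<|h|<2r}$ is admissible on $B\times I$. Moreover, $Q(\xi,t)$ is singular exactly when $t$ is focal for $\xi$.*

*Proof.* We have $W(q,\theta,z)=a+d(Y(q,\theta),z)$. By Lemmas 4 and 6, this function is $C^{k,\alpha}$ near $(q_0,0,X(\xi_0,t_0))$. For $(\xi,t)$ near $(\xi_0,t_0)$, the segment $\gamma_\xi|_{[a,t]}$ is regular. Thus, at the point $(q,\theta,X(\xi,t))$,
$$
W=t,\qquad W_z=p(\xi,t),\qquad W_\theta=-p(\xi,a)\cdot Y_\theta=0.\tag{4}
$$
With $\omega=h/|h|$, Taylor's formula gives
$$
e_h(\xi,t)=\int_0^1(1-s)\,W_{\theta\theta}(q,\theta+sh,X(\xi,t))[\omega,\omega]\,ds.\tag{5}
$$
Since $W_{\theta\theta}\in C^{k-2,\alpha}$ and $X\in C^{k-1,\alpha}$, the family is bounded in $C^{k-2,\alpha}$.

The map $Y_\theta$ is injective and takes values in $\ker p(\xi,a)=\ker\partial_yd$. By Lemma 6, $\partial_\theta W_z$ is therefore injective at the central point. By continuity of this derivative, after shrinking $r$, $B$ and $I$, the unit covector $p_h=W_z(q,\theta+h,X(\xi,t))$ satisfies
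$$
|p_h-p(\xi,t)|\ge c|h|.
$$
Now (1) yields
$$
\partial_te_h=\frac{p_h\cdot\dot\gamma_\xi(t)-1}{|h|^2}\le-c'<0.
$$
This proves admissibility.

For the last assertion, differentiate the identity $W_\theta=0$ in (4) with respect to $t$ and $\theta$:
$$
W_{\theta z}\,\dot\gamma_\xi(t)=0,\qquad Q+W_{\theta z}X_\theta=0.
$$
The map $W_{\theta z}$ is the transpose of $\partial_\theta W_z$, so it has rank $n-1$. Hence
$$
\ker W_{\theta z}=\mathbb R\,\dot\gamma_\xi(t).\tag{6}
$$
The image of $X_\theta$ lies in $\ker p(\xi,t)$, which is complementary to this line. Therefore $\ker Q=\ker X_\theta$. ∎

## 4. Proof of Theorem 1

### 4.1. The cut time

Let $\xi_0\in\Lambda_{q_0}$ with $t_0=t_{\rm cut}(\xi_0)<\infty$, and fix any $a\in(0,t_0)$. Put
$$
z_0=X(\xi_0,t_0),\qquad A=\{\eta\in\Lambda_{q_0}:X(\eta,t_0)=z_0\}.
$$
The set $A$ is compact, because the time-$t_0$ flow identifies it with a closed subset of the unit cotangent sphere at $z_0$. Since $d(N_{q_0},z_0)=t_0$, every $\gamma_\eta$ with $\eta\in A$ minimizes up to time $t_0$. By Lemma 5, $a$ is not focal for $\eta$, and $\gamma_\eta|_{[a,t_0]}$ is regular.

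**Step 1: an admissible family.** Let $\chi_0(q,\theta)$ be the parametrization of $\Lambda$ given by an adapted chart at $\xi_0$, and let $r_0$ be a radius given by Lemma 8. Throughout, $\xi=\chi_0(q,\theta)$.

For $\eta\in A\setminus\{\xi_0\}$, choose any local parametrization $\chi_\eta(q,\theta)\in\Lambda_q$ with $\chi_\eta(q_0,0)=\eta$. The function
$$
(\xi,t,h)\mapsto W(\chi_\eta(q,\theta+h),X(\xi,t))-t
$$
is $C^{k-1,\alpha}$ near $(\xi_0,t_0,0)$. Its $t$-derivative at that point is $p(\eta,t_0)\cdot\dot\gamma_{\xi_0}(t_0)-1$. This is negative by (1), because injectivity of the flow gives $p(\eta,t_0)\ne p(\xi_0,t_0)$. So for small $r_\eta>0$ these functions of $(\xi,t)$, indexed by $|h|<2r_\eta$, form an admissible family near $(\xi_0,t_0)$.

By compactness, choose finitely many of these parametrizations $\chi_1,\dots,\chi_J$, with radii $r_1,\dots,r_J$, so that
$$
A\subset U:=\bigcup_{j=0}^J\{\chi_j(q,\vartheta):q\text{ near }q_0,\ |\vartheta|<r_j\}.
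$$
Define
$$
\begin{aligned}
e_{0,h}(\xi,t)&=|h|^{-2}\bigl[W(\chi_0(q,\theta+h),X(\xi,t))-t\bigr],&&0<|h|<2r_0,\\
e_{j,h}(\xi,t)&=W(\chi_j(q,\theta+h),X(\xi,t))-t,&&|h|<2r_j,\quad 1\le j\le J.
\end{aligned}\tag{7}
$$
As a finite union of admissible families, (7) is admissible on a small $B\times I$. We also require $|\theta|<\min_jr_j$ on $B$.

**Step 2: this family detects $t_{\rm cut}$.** If $t\le t_{\rm cut}(\xi)$, then $d(N_q,X(\xi,t))=t$, and all the functions (7) are nonnegative by (3).

For the converse, put $z=X(\xi,t)$ and $s=d(N_q,z)\le t$. By completeness and the first variation formula, there is $\eta\in\Lambda_q$ with $X(\eta,s)=z$.

We claim that $\eta\in U$ and $s>a$, provided $B\times I$ is small enough. As $(\xi,t)\to(\xi_0,t_0)$, the pairs $(\eta,s)$ stay in a compact set: $\Lambda$ is closed, and $\eta$ is obtained by flowing a unit covector at $z$ backwards for a bounded time. Any limit $(\bar\eta,\bar s)$ satisfies $\bar\eta\in\Lambda_{q_0}$, $X(\bar\eta,\bar s)=z_0$ and $\bar s\le t_0$. This forces $\bar s=t_0$ and $\bar\eta\in A$, which proves the claim.

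Now suppose that $t>t_{\rm cut}(\xi)$. Then $W(\eta,z)=s<t$. Write $\eta=\chi_j(q,\vartheta)$ with $|\vartheta|<r_j$, and set $h=\vartheta-\theta$, so that $|h|<2r_j$. If $j=0$, then $h\ne0$, since $W(\xi,z)=t$ by (4). In every case $e_{j,h}(\xi,t)<0$.

Thus (7) detects $t_{\rm cut}$, and Lemma 7 proves Theorem 1 for $t_{\rm cut}$.

### 4.2. The conjugate time

Let $t_0=t_{\rm conj}(\xi_0)<\infty$. By Lemma 5, we can choose $a\in(0,t_0)$ so close to $t_0$ that $\gamma_{\xi_0}|_{[a,t]}$ is regular for every $t\in(a,t_0]$. Apply Lemma 8. By (5), the functions
$$
\hat e_\omega=\tfrac12Q[\omega,\omega]=\lim_{s\downarrow0}e_{s\omega},\qquad|\omega|=1,\tag{8}
$$
form an admissible family near $(\xi_0,t_0)$. We show that they detect $t_{\rm conj}$.

Let $u$ be the function of Lemma 4. Since $F^*(\partial_yu)=1$, we have $d(y,z)\ge u(q_0,z)-u(q_0,y)$ for $y,z$ near $X(\xi_0,a)$. So if $t>a$ is close to $a$, then $W(q_0,\theta,X(\xi_0,t))\ge t$ for small $\theta$, with equality at $\theta=0$. Hence $Q(\xi_0,t)\ge0$ for such $t$. By Lemma 8, applied at each $t\in(a,t_0)$, the matrix $Q(\xi_0,t)$ is continuous and nonsingular on $(a,t_0)$. It is therefore positive definite there.

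Fix $t_1<t_0$ close to $t_0$. For $\xi$ near $\xi_0$ we have $Q(\xi,t_1)>0$. We also have $t_{\rm conj}(\xi)>t_1$. Indeed, the set of focal pairs $(\xi,t)$ is closed, and $t_{\rm conj}\ge t_{\rm cut}$ is bounded away from zero near $\xi_0$ by §4.1.

On $I=(t_1,2t_0-t_1)$, the least eigenvalue of $Q(\xi,\cdot)$ is continuous and strictly decreasing. Its zero, if it has one, is the first time at which $Q(\xi,\cdot)$ is singular. By Lemma 8,
$$
t\le t_{\rm conj}(\xi)\iff Q(\xi,t)\ge0\qquad(t\in I).
$$
Lemma 7 completes the proof of Theorem 1. ∎

## 5. Proof of Corollary 2

We use the standard Finsler reduction, as in [LN]. Let $F^*(x,\cdot)$ be the gauge of the compact convex set $\{H(x,\cdot)\le0\}$. On $\{H=0\}$, convexity gives $p\cdot H_p\ge-H(x,0)>0$. By the implicit function theorem, $F^*$ is $C^{k,\alpha}$ off the zero section. Since $H_{pp}>0$, the function $K=\frac12(F^*)^2$ has $K_{pp}>0$.

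Outside a large ball, interpolate $K$ with $\frac12|p|^2$ using a cutoff in $x$. This makes the dual metric $F$ complete. We take the ball to contain $\overline\Omega$ and, when studying $t_{\rm conj}$ near a given point, the characteristic from that point up to its conjugate time.

The viscosity solution $u$ is the least action from $\partial\Omega$ for the Lagrangian $L$ of $H$, and $t_{\rm cut}$ is the last time up to which the characteristic realizes $u$ [CR, §§1.2, 1.6]. Over $\overline\Omega$ we have $L\ge F$, with equality along characteristics of energy zero. These characteristics are the $F$-geodesics, reparametrized. A shortest $F$-geodesic from $\partial\Omega$ to a point of $\Omega$ does not meet $\partial\Omega$ again. Hence $u=d(\partial\Omega,\cdot)$ in $\Omega$.

Identify $\partial\Omega$ with its inward unit conormal bundle. The $F$-arclength along the characteristic from $x$ is
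$$
s(x,t)=\int_0^tp\cdot H_p\,dt'.
$$
This function is $C^{k-1,\alpha}$, and $\partial_ts>0$. Its inverse in time, $T(x,s)$, is therefore $C^{k-1,\alpha}$ and increasing in $s$. Each of the two times in Corollary 2 equals $T(x,\tau(x))$, where $\tau$ is the corresponding Finsler time for $N=\partial\Omega$. This operation preserves local $\alpha$-Hölder continuity and local $\alpha$-semiconcavity, so Theorem 1 applies. ∎

## 6. Proof of Theorem 3

### 6.1. Perturbing the family, and part (a)

Let $m\in\{2,4\}$ and $\varepsilon=\varepsilon_m$, which we may assume positive. A superscript $0$ marks objects belonging to $g_0$.

Write $f\approx_jf^0$ if $f^0$ is smooth and $\|f-f^0\|_{C^j}\le C\varepsilon$ on a fixed neighbourhood of the compact set under consideration. For $j\ge1$ and small $\varepsilon$, this relation is preserved by composition, by the inverse and implicit function theorems, and by taking flows for bounded times. This follows from the chain rule and Gronwall's inequality. No derivative of $f$ is lost, because the reference objects are smooth.

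The formulas for $dK$ in §2 give $K\approx_mK^0$, so the geodesic flows are $\approx_{m-1}$. Near a $g_0$-regular segment, the endpoint map in Lemma 6 is thus invertible on a fixed neighbourhood. Moreover, $F$-minimizers accumulate only on $g_0$-minimizers as $\varepsilon\to0$. Hence Lemma 6 holds on neighbourhoods independent of $F$. The first derivatives of $d$ are the endpoint covectors, so
$$
d\approx_md^0\quad\text{near the endpoints of any $g_0$-regular segment.}\tag{9}
$$

Let $a$ be half the injectivity radius of $g_0$. For $\xi=(x,v)\in SM$, let $s(\xi)$ be the solution near $a$ of $d(x,X^0(\xi,s))=a$, and put $Y(\xi)=X^0(\xi,s(\xi))$. By (9), $Y\approx_mX^0(\cdot,a)$.

Let $X(\xi,\cdot)$ now denote the unit speed $F$-geodesic that minimizes from $x$ to $Y(\xi)$, extended to all times. Its initial covector is $-\partial_xd(x,Y(\xi))$, so $X\approx_{m-1}X^0$. Let $\kappa(\xi)\in S_xM$ be its initial direction. Then $\kappa\approx_{m-1}\mathrm{id}$, so $\kappa$ is a fibre-preserving diffeomorphism of $SM$.

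We have thus parametrized all unit speed $F$-geodesics by $SM$, in such a way that every smooth chart $(x,\theta)$ is adapted. If $\tau(\xi)$ is the cut time of $X(\xi,\cdot)$, then
$$
\rho_F=\frac{\tau\circ\kappa^{-1}}{F}\quad\text{on }SM.\tag{10}
$$

Fix $\xi_0\in SM$ and $t_0=\tau^0(\xi_0)$. Construct the family (7) for $g_0$ using smooth charts, and call it $(e_i^0)$. Define $(e_i)$ by the same formulas, charts and radii, using the perturbed $X$ and $W(\eta,z)=a+d(Y(\eta),z)$.

On the relevant sets $W\approx_mW^0$, and (4) and (5) hold for $F$. Therefore
$$
\sup_i\|e_i-e_i^0\|_{C^{m-2}(B\times I)}\le C\varepsilon.\tag{11}
$$
The compactness argument in Step 2 of §4.1 still applies when $\varepsilon\to0$ together with $(\xi,t)\to(\xi_0,t_0)$, since $X\to X^0$ uniformly for bounded times. So, for small $\varepsilon$, the family $(e_i)$ detects $\tau$ on a set $B\times I$ independent of $F$.

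The function $\inf_ie_i^0(\xi,\cdot)$ vanishes at $\tau^0(\xi)$ and decreases at rate at least $c$. By (11), after shrinking $B$, the function $\inf_ie_i(\xi,\cdot)$ is positive at $\tau^0(\xi)-C'\varepsilon$ and negative at $\tau^0(\xi)+C'\varepsilon$. Hence
$$
|\tau-\tau^0|\le C'\varepsilon.\tag{12}
$$
Finitely many balls $B$ cover $SM$. Since $\tau^0=\rho_{g_0}$ is Lipschitz by Theorem 1, equations (10) and (12) with $m=2$ prove (a).

### 6.2. An estimate on Blaschke manifolds

Assume that $g_0$ is Blaschke, so that $\tau^0\equiv\ell$. We use the following classical structure theorem ([Be, Chapter 5]; see also [Mc]).

> For each point $x$ of a Blaschke manifold of diameter $\ell$, the cut locus $\mathrm{Cut}(x)$ is a smooth embedded submanifold. The map $v\mapsto\exp_x(\ell v)$ is a smooth fibre bundle $S_xM\to\mathrm{Cut}(x)$ whose fibres are great spheres.

The closed manifold $\mathrm{Cut}(x)$ is a deformation retract of $M\setminus\{x\}$, so its dimension does not depend on $x$.

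**Lemma 9.** *The charts and radii in (7) can be chosen so that*
$$
\|e_i^0(\cdot,\ell)\|_{C^2(B)}\le C\,e_i^0(\xi,\ell)\qquad\text{for all $i$ and all }\xi\in B.\tag{13}
$$

*Proof.* The map $f:SM\to M\times M$ given by $f(x,v)=(x,\exp_x\ell v)$ has constant rank, and $A=f^{-1}(f(\xi_0))$. By the rank theorem, $f$ maps a small neighbourhood of each $\eta\in A$ onto a submanifold through $f(\xi_0)$. The germ of this submanifold is locally constant in $\eta\in A$. The set $A$ is either connected or an antipodal pair, and $f(x,-v)=f(x,v)$ identically. Hence the germ is the same for all $\eta\in A$.

Parametrize this germ by $(x,\theta')\mapsto(x,Z(x,\theta'))$, with $Z_{\theta'}$ injective. At each $\eta\in A$, including $\xi_0$, choose a smooth parametrization $\chi(x,\theta)$ centred at $\eta$, with $\theta=(\theta',\theta'')$, such that
$$
X^0(\chi(x,\theta),\ell)=Z(x,\theta').
$$
Either group of variables may be absent. Write $h=(h',h'')$ accordingly. At $t=\ell$, the excess length in (7) is the smooth function
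$$
G(x,\theta,h)=W^0(\chi(x,\theta+h),Z(x,\theta'))-\ell .
$$
By (3), $G\ge0$. When $h'=0$, both geodesics reach $Z(x,\theta')$ at time $\ell$. Then $G=0$, and therefore $G_h=0$. Taylor's formula in $h'$ gives
$$
\|G(\cdot,\cdot,h)\|_{C^2}\le C|h'|^2.\tag{14}
$$

For a lower bound, put $\tilde\eta=\chi(x,\theta+h)$. By (4),
$$
G_h=W^0_\theta(\tilde\eta,Z(x,\theta'))-W^0_\theta(\tilde\eta,Z(x,\theta'+h')).
$$
At the centre of the chart, the image of $Z_{\theta'}$ is orthogonal to $\dot\gamma_\eta(\ell)$ by the Gauss lemma. By (6), applied at $\eta$, the map $W^0_{\theta z}Z_{\theta'}$ is injective there. Thus $|G_h|\ge c|h'|$ near the centre.

A nonnegative function with bounded $C^2$ norm on a ball satisfies $|\nabla G|^2\le CG$ on a smaller concentric ball. To see this, evaluate it at $h-s\nabla G(h)$ for a small fixed $s>0$. Applying this in the variable $h$ gives
$$
G(x,\theta,h)\ge c|h'|^2.\tag{15}
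$$

Choose each radius so small that (14) and (15) hold, then take the finite cover in §4.1 and shrink $B$. This proves (13), since the factor $|h|^{-2}$ in $e_{0,h}^0$ affects both sides equally. ∎

### 6.3. Parts (b) and (c)

Take $m=4$ and use the charts of Lemma 9. By (11), for small $\varepsilon$ the $e_i$ are uniformly bounded in $C^2$ and satisfy $\partial_te_i\le-c$. Since $g_0$ is smooth, (5) shows that the $e_i^0$ are uniformly bounded in $C^3$. By (12), $|\tau-\ell|\le C\varepsilon$.

**Upper supports.** Fix $\xi\in B$. Choose a sequence of indices with $e_i(\xi,\tau(\xi))\to0$ and $e_i(\xi,\tau(\xi))\le\varepsilon$. For these indices, (11) and (12) give $e_i^0(\xi,\ell)\le C\varepsilon$. By (13), $\|e_i^0(\cdot,\ell)\|_{C^2(B)}\le C\varepsilon$. Using the $C^3$ bound on $e_i^0$, and then (11) again, we obtain
$$
\|e_i(\cdot,\tau(\xi))\|_{C^2(B)}\le C\varepsilon.\tag{16}
$$

Let $\xi'\in B$, and put $\Delta\xi=\xi'-\xi$ and $\Delta\tau=\tau(\xi')-\tau(\xi)$. If $\Delta\tau>0$, then $e_i(\xi',\tau(\xi'))\ge0$ and (16) imply
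$$
c\,\Delta\tau\le e_i(\xi',\tau(\xi))\le e_i(\xi,\tau(\xi))+C\varepsilon|\Delta\xi|.
$$
Passing to the limit, and then exchanging $\xi$ and $\xi'$, gives $|\Delta\tau|\le C\varepsilon|\Delta\xi|$.

Along a subsequence, $de_i(\xi,\tau(\xi))\to(\zeta,-s)$ with $|\zeta|\le C\varepsilon$ and $s\ge c$. Taylor's formula and (16) give
$$
0\le\zeta\cdot\Delta\xi-s\,\Delta\tau+C\varepsilon|\Delta\xi|^2+C|\Delta\tau|\bigl(|\Delta\xi|+|\Delta\tau|\bigr).
$$
Hence
$$
\tau(\xi')\le\tau(\xi)+s^{-1}\zeta\cdot\Delta\xi+C\varepsilon|\Delta\xi|^2 .
$$
The right side is within $C\varepsilon$ of the constant $\ell$ in $C^2$. Since $\kappa\approx_3\mathrm{id}$ and $F\approx_41$, formula (10) turns it into the required upper support $\psi$ for $\rho_F$.

**Uniform convexity.** On $(T_xM,g_0)$, put $\Psi(v)=|v|^2\rho_F(v/|v|)^{-2}$ and $\Psi(0)=0$. Then $\mathrm I_F(x)=\{\Psi<1\}$. At each $v\ne0$, the function $\Psi$ is touched from below by a function $w\mapsto|w|^2\psi(w/|w|)^{-2}$, whose Hessian is $2\ell^{-2}\mathrm{Id}+O(\varepsilon)$.

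It follows that $\Psi-\mu|\cdot|^2$ is convex for $\mu=\ell^{-2}-C\varepsilon$. Indeed, the maximum principle gives convexity on segments avoiding $0$, and continuity gives it on all segments.

Let $v\in\partial\mathrm I_F(x)$, and let $\zeta$ now be the gradient at $v$ of the touching function. Then $|\zeta|\le2/\ell+C\varepsilon$. Every $w\in\mathrm I_F(x)$ satisfies
$$
0>\Psi(w)-\Psi(v)\ge\zeta\cdot(w-v)+\mu|w-v|^2 .
$$
So $w$ lies in the ball with centre $v-\zeta/(2\mu)$ and radius $|\zeta|/(2\mu)\le\ell+C\varepsilon$. The boundary of this ball passes through $v$. This proves (b).

**Part (c).** Use the family (8). By (5), its members are $C^2$ limits of the $e_{0,h}$. They therefore inherit (11), (13) and the uniform bounds above.

We have $Q(\xi,\tau(\xi))\ge0$, the matrix $Q$ is strictly decreasing in $t$, and $t_{\rm conj}\ge\tau$. By Lemma 8, the family (8) detects $t_{\rm conj}$ on $B\times I$. Since $t_{\rm conj}^0\equiv\ell$, the proofs of (12) and of (b) apply with $t_{\rm conj}$ in place of $\tau$. ∎

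## 7. Sharpness

### 7.1. The exponents in Theorem 1 and Corollary 2

Let $H=\frac12(|p|^2-1)$ in the plane, and let $0<\beta<2$. Define a curve $\Gamma$ by $\Gamma(0)=0$ and
$$
\Gamma'(\theta)=(1+|\sin\theta|^\beta)(-\sin\theta,\cos\theta).
$$
It is closed, convex, and symmetric about the horizontal axis. Its radius of curvature is $1+|\sin\theta|^\beta$. It therefore bounds a $C^{2,\beta}$ domain if $\beta\le1$, and a $C^{3,\beta-1}$ domain if $\beta>1$.

For $0<\theta<\pi$, the inward normal at $\Gamma(\theta)$ meets the horizontal axis at a point $(b(\theta),0)$, after time
$$
T(\theta)=1+\frac{|\sin\theta|^\beta}{1+\beta}.
$$
Differentiating $b=\Gamma_1-T\cos\theta$ gives
$$
b'(\theta)=-\frac{\beta}{1+\beta}\sin^{\beta-1}\theta<-|T'(\theta)|.
$$
Thus $b$ is injective, and the only normals through $(b(\theta),0)$ come from the parameters $\pm\theta$, $0$ and $\pi$. The distances from this point to $\Gamma(0)$ and $\Gamma(\pi)$ are $1+b(0)-b(\theta)$ and $1+b(\theta)-b(\pi)$. Both exceed $T(\theta)$ by the last inequality. So the nearest boundary points are exactly $\Gamma(\pm\theta)$. By symmetry and continuity,
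$$
t_{\rm cut}(\Gamma(\theta))=1+\frac{|\sin\theta|^\beta}{1+\beta}\qquad\text{for all }\theta.
$$

This has three consequences.

- With $\beta=\alpha$: for $C^{2,\alpha}$ data, the Hölder exponent $\alpha$ cannot be increased.
- With $\beta=1$: for $C^{2,1}$ data, $t_{\rm cut}$ need not be $\alpha'$-semiconcave for any $\alpha'>0$.
- With $\beta=1+\alpha<2$: for $C^{3,\alpha}$ data, $t_{\rm cut}$ need not be $\alpha'$-semiconcave for any $\alpha'>\alpha$.

Hence $C^{3,1}$ is the exact threshold for semiconcavity on the Hölder scale. Flat tori show that $t_{\rm cut}$ need not be differentiable, even for analytic data.

### 7.2. The topology in Theorem 3(b)

Use latitude $R$ and longitude $\varphi$ on $S^2$. Let $\lambda\ge0$ be smooth, even and supported in $(-1,1)$, with $\lambda(s)=2s^2$ near $0$. Let $w\ge0$ be a bump function, even in $R$, positive at $(R,\varphi)=(0,-\pi/2)$ and supported near that point. Put
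$$
h(R)=\delta^2\lambda(\delta^{-1}\sin R),\qquad
g_\delta=(1+\delta w)\bigl[(1+h)^2dR^2+\cos^2R\,d\varphi^2\bigr].
$$

*Convergence.* Use the new latitude $r=R+\zeta(R)\int_0^Rh$, where $\zeta$ is a fixed cutoff equal to $1$ near the equator and to $0$ near the poles. On $|R|\le2\delta$ we have $R=r-\phi(r)$ with $\phi^{(j)}=O(\delta^{3-j})$. There the bracket differs from $dr^2+\cos^2r\,d\varphi^2$ by $\sin(2r-\phi)\sin\phi\,d\varphi^2$, whose derivatives of order $j$ are $O(\delta^{4-j})$. Elsewhere the difference is $O(\delta^3)$ with all derivatives. So, up to diffeomorphisms, the $g_\delta$ are bounded in $C^4$ and converge to the round metric in $C^3$ as $\delta\to0$. They therefore converge in $C^{3,\alpha}$ for every $\alpha<1$.

*Nonconvexity.* Fix a small $\delta>0$ and let $x=(0,0)$. The metric $g_\delta$ dominates the round metric. It strictly lengthens every half great circle from $x$ except the eastern half of the equator. That half is therefore the unique minimizer from $x$ to $(0,\pi)$.

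By Clairaut's relation, the geodesic leaving $x$ eastwards at a small angle $i\ne0$ satisfies $\sin R=\sin i\,\sin s$, where arclength is $(1+h)\,ds$. It first returns to the equator after length
$$
L(i)=\int_0^\pi(1+2\sin^2i\,\sin^2s)\,ds=\pi(1+\sin^2i).
$$
Letting $i\to0$ shows that $(0,\pi)$ is conjugate to $x$ along the equator.

For small $\sigma>0$, a minimizer from $x$ to $(0,\pi+\sigma)$ is thus close to the eastern equator but different from it. It has a small angle $i\neq0$ and length $L(i)$. By reflection, both vectors $L(i)(\cos i,\pm\sin i)$ lie in the closure of the injectivity domain at $x$. Their midpoint points east and has length $L(i)\cos i>\pi$, so it lies outside that closure. Hence this injectivity domain is not convex.
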